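\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mquestion}{Motivating question}
\newtheorem*{introA}{Corollary 5.2}
\newtheorem*{introB}{Theorem 5.1}
\newtheorem*{introC}{Corollary 7.1}
\newtheorem*{introD}{Theorem 6.2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\title{\textbf{Finding F{\o}lner sets in groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely presented amenable group may have unsolvable word problem, and then we cannot count the elements in a given finite set of words. Cavaleri left open whether F{\o}lner sets can still be computed in every recursively presented amenable group. We show that they can, by one algorithm that takes the presentation as input. A fixed-point argument of Chiodo indicates that such an algorithm should look for sets that remain F{\o}lner in every quotient. We prove that these sets exist and can be recognised without a solution to the word problem. The same fixed-point argument shows that no algorithm can keep the size of its output within any function of the optimal size. As applications, every finitely generated solvable group has computable F{\o}lner sets, which answers another question of Cavaleri, and every recursively presented amenable group has a computable tempered F{\o}lner sequence.
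\end{abstract}

\section{Introduction}

Many properties of groups assert that some finite object exists. When a group is given by a presentation and is known to have such a property, we may ask for an algorithm that finds the object. Amenability is a basic example: it asserts the existence of finite sets with arbitrarily small boundary, the F{\o}lner sets.

If the word problem is solvable, there is nothing to do. We list the finite sets of words, count the elements of each set and of its boundary, and stop when the ratio is small. But Kharlampovich \cite{Kh} constructed finitely presented solvable, and hence amenable, groups with unsolvable word problem. In such a group we only ever learn that two words are equal, so any count we make may later turn out to be too high. This leads to the following question.

\begin{mquestion}
Let $G$ be a recursively presented amenable group. Is there an algorithm that, given $n$, outputs a finite set of words whose image in $G$ is $n$-F{\o}lner?
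\end{mquestion}

Following a suggestion of Vershik, Cavaleri \cite{Cav1} found such algorithms for Kharlampovich's groups and for certain extensions, and asked whether all finitely generated solvable groups have one. In \cite{Cav2} he proved that every recursively presented amenable group has computable Reiter functions and a recursively bounded F{\o}lner function. He also showed that F{\o}lner sets can be listed \emph{without repetitions} only when the word problem is solvable. Duda and Ivanov \cite{DI} extended these results to groups that need not be finitely generated. The motivating question is the inclusion left undecided in \cite{Cav2}, and to our knowledge it has remained open.

A Reiter function does not answer the question directly. Some level set of its image in $G$ is F{\o}lner, but to compute the level sets we need the word problem. Nor is it enough to find a set that looks F{\o}lner on the evidence seen so far. In $\mathbb Z^2$ the set
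\[
\{1,\dots,L\}^2\ \cup\ \{(2jL,0): 1\le j\le L\}
\]
has small boundary for large $L$. If the second generator is later found to be trivial, half of the points that remain are isolated.

Lemma \ref{necessary} and theorem \ref{small} use an argument from Chiodo's work on finding non-trivial elements and splittings \cite{Chi}. He uses Kleene's recursion theorem to build an input that waits for the answer of a proposed algorithm and then collapses so as to make that answer wrong. He also notes the other side of this. An element that normally generates a group is non-trivial in every non-trivial quotient, and such an element can be searched for. It is thus a witness that no collapse can spoil. We find F{\o}lner sets with a similar property and obtain a positive answer.

\begin{introA}
Every recursively presented amenable group has computable F{\o}lner sets, uniformly in the presentation.
\end{introA}

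Amenability plays no part in the proof of the underlying result.

\begin{introB}
There is a partial algorithm that takes a recursive presentation of a group $G$, a finite set of words $S$ containing the empty word, and a rational $K$. It halts if and only if $G$ has an $(S,K)$-F{\o}lner set. It then outputs a finite non-empty set of words $F$ such that $|SF\omega|\le K|F\omega|$ for every point $\omega$ of every $G$-set.
\end{introB}

Because the output works in all quotients, we also reach groups that have no recursive presentation.

\begin{introC}
Every finitely generated solvable group has computable F{\o}lner sets. One algorithm serves for all groups with a given number of generators and a given bound on the derived length.
\end{introC}

The fixed-point argument shows that the output cannot always be close to optimal in size.

\begin{introD}
Let $\Phi:\mathbb N\to\mathbb N$ be any function. No algorithm takes a recursive presentation of a finitely generated abelian group and outputs words whose image is a $2$-F{\o}lner set of size at most $\Phi(m)$, where $m$ is the least size of such a set.
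\end{introD}

The main tool is theorem \ref{stable}: a set that expands no more than any of its subsets has small expansion in every action of the group. For the regular action this is a lemma of Petridis \cite{Pet}. His proof adds translates of the set one at a time, and uses that each translate is a faithful copy. We replace this by a count over random orderings, in the manner of the familiar proof of the Caro--Wei bound \cite{AS}. It was already known that quotients have F{\o}lner sets no larger than those of the group (see \cite{Ers}). What we need is one set that works for all quotients at once.

Cavaleri \cite{Cav1} asked two further questions, which concern groups that need not be recursively presented. We do not settle these, but we show in section \ref{apps} that they are equivalent.

\textbf{Notation:} A \emph{recursive presentation} $\langle X\mid R\rangle$ has $X$ finite and $R$ recursively enumerable. It is given to an algorithm as $X$ together with an index for $R$. We write $R_n$ for the $n$th recursively enumerable set of words on $X^{\pm1}$. Actions are on the left. If $F$ is a set of words or group elements and $A$ is a subset of a $G$-set, then $FA=\{xa:x\in F,\ a\in A\}$. A set of words is called F{\o}lner in $G$ when its image in $G$ is.

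\section{F{\o}lner sets and minimal subsets}

We collect the definitions and standard facts that we use.

\begin{defn}
Let $S$ be a finite subset of a group $G$ with $1\in S$. A finite non-empty set $F\subseteq G$ is \emph{$(S,K)$-F{\o}lner} if $|SF|\le K|F|$. If $G$ has a given finite generating set $X$, then $F$ is \emph{$n$-F{\o}lner} if $|F\setminus xF|\le |F|/n$ for all $x\in X$.
\end{defn}

Since $|F\setminus xF|=|xF\setminus F|$, every $(X\cup\{1\},1+1/n)$-F{\o}lner set is $n$-F{\o}lner. Conversely, an $n$-F{\o}lner set is $(S,1+c/n)$-F{\o}lner, where $c$ is the total length of a set of words representing $S$. So we may pass effectively between the two notions, and between generating sets.

\begin{thm}[F{\o}lner, \cite{Fol}]\label{folner}
A group is amenable if and only if it has an $(S,K)$-F{\o}lner set for every finite $S$ containing $1$ and every $K>1$.
\end{thm}

\begin{defn}[Cavaleri, \cite{Cav1}]
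A group with a finite generating set $X$ has \emph{computable F{\o}lner sets} if some algorithm, given $n$, outputs a finite set of words on $X^{\pm1}$ that is $n$-F{\o}lner in the group. Its F{\o}lner function is \emph{subrecursive} if the least size of an $n$-F{\o}lner set is bounded above by a recursive function of $n$.
\end{defn}

\begin{defn}
A finite non-empty set $F\subseteq G$ is \emph{$S$-minimal} if
\[
\frac{|SF'|}{|F'|}\ge\frac{|SF|}{|F|}\qquad\text{for all non-empty }F'\subseteq F.
\]
\end{defn}

\begin{lem}\label{minimal}
If $G$ has an $(S,K)$-F{\o}lner set $F_0$, then it has an $S$-minimal $(S,K)$-F{\o}lner set $F$ with $1\in F$ and $|F|\le|F_0|$.
\end{lem}

\begin{proof}
Choose a non-empty subset of $F_0$ on which the ratio is least, and multiply it on the right by the inverse of one of its elements. Right translation changes none of the ratios.
\end{proof}

This lemma is not effective, since we cannot compute the ratios. We shall never need to recognise a minimal set.

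\section{Tools from recursion theory and decidability}

We use the recursion theorem in the following form; see \cite[\S11.2]{Rog}.

\begin{thm}[Kleene]\label{kleene}
For every recursive $s:\mathbb N\to\mathbb N$ there is an $n$ with $R_n=R_{s(n)}$.
\end{thm}

The next lemma is the argument of \cite[Lemmas 3.3 and 3.4]{Chi}, applied to relators.

\begin{lem}\label{fixed}
Let $R$ be a recursively enumerable set of words, let $g$ be a partial recursive function, and let $\sigma$ be a recursive function from $\mathbb N$ to finite sets of words. Then there is an $n$ such that $R_n=R$ if $g(n)$ is undefined, and $R_n=R\cup\sigma(g(n))$ otherwise.
\end{lem}

\begin{proof}
Given $n$, consider the program that enumerates $R$, runs $g(n)$ in parallel, and also enumerates $\sigma(g(n))$ if that computation halts. By the s-m-n theorem it has an index $s(n)$ with $s$ recursive. Apply theorem \ref{kleene}.
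\end{proof}

Whether a set of words is F{\o}lner depends only on which members of a certain finite list of words are equal. We give such conditions a name.

\begin{defn}
A \emph{test} is a finite set $W$ of words, together with a set of equivalence relations on $W$ that are declared \emph{acceptable}. For a subgroup $H$ of $G=\langle X\mid R\rangle$, define the relation $E_H$ on $W$ by
\[
u\,E_H\,v\iff uH=vH.
\]
The group $G$ \emph{passes} the test if $E_{\{1\}}$ is acceptable. The test is \emph{stable} for $G$ if $E_H$ is acceptable for every $H\le G$.
\end{defn}

A test that is stable for $G$ is passed by every quotient of $G$. The following lemma explains why we look for such tests. It applies, for instance, to the standard presentation of $\mathbb Z^d$.

\begin{lem}\label{necessary}
Let $\tau_0,\tau_1,\dots$ be a recursive sequence of tests, and let $\langle X\mid R\rangle$ be a recursive presentation. Suppose the groups $\langle X\mid R\cup R'\rangle$, with $R'$ finite, have word problem solvable uniformly in $R'$. Suppose also that some algorithm, given any index for any such $R\cup R'$, outputs a $c$ such that the corresponding group passes $\tau_c$. Then some $\tau_c$ is passed by every quotient of $\langle X\mid R\rangle$.
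\end{lem}

\begin{proof}
If a quotient induces the relation $E$ on the words of a test, then so does the quotient obtained by adding only the relators $u^{-1}v$ with $u\,E\,v$. There are finitely many $E$, so we can decide whether some quotient fails $\tau_c$. If one does, let $\sigma(c)$ be a finite set of relators defining such a quotient. Otherwise put $\sigma(c)=\emptyset$.

Let $g$ be the algorithm, and take $n$ from lemma \ref{fixed}. In both cases of that lemma $n$ is a valid input, so $c=g(n)$ is defined and $\langle X\mid R\cup\sigma(c)\rangle$ passes $\tau_c$. By the definition of $\sigma$, no quotient fails $\tau_c$.
\end{proof}

The set of tests passed by a recursively presented group need not be recursively enumerable. The set of stable tests is, and this needs no assumption on the word problem.

\begin{lem}\label{search}
There is a partial algorithm that takes a recursive presentation of a group $G$ and a test, and halts if and only if the test is stable for $G$.
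\end{lem}

\begin{proof}
Call an equivalence relation $E$ on $W$ \emph{realised} if $E=E_H$ for some $H\le G$. Let $H(E)$ be the subgroup generated by the elements $u^{-1}v$ with $u\,E\,v$. We always have $E\subseteq E_{H(E)}$. If $E=E_H$ then $H(E)\le H$, so $E_{H(E)}\subseteq E$. Hence $E$ is realised if and only if $E=E_{H(E)}$.

It follows that $E$ is not realised exactly when there are $u,v\in W$, unrelated by $E$, with $u^{-1}v\in H(E)$. The words representing elements of $H(E)$ can be enumerated from $E$ and the presentation. So we have a search that halts exactly when $E$ is not realised.

Run this search for each of the finitely many unacceptable relations, and halt when all the searches have halted. This happens exactly when no unacceptable relation is realised, that is, when the test is stable.
\end{proof}

\section{Finding sets that survive every action}

We now show that minimal sets give stable tests. Throughout this section $G$ is any group, $S\subseteq G$ is finite and contains $1$, and $F$ is $S$-minimal with $K=|SF|/|F|$. Thus $|SF'|\ge K|F'|$ for every $F'\subseteq F$, including the empty set.

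Fix a $G$-set $\Omega$ and a finite subset $A\subseteq\Omega$. For finite $D\subseteq G$ and $\omega\in\Omega$, put
\[
m_D(\omega)=|\{y\in D: y^{-1}\omega\in A\}|.
\]
This is the number of pairs $(y,a)\in D\times A$ with $ya=\omega$. Consequently
\begin{equation}\label{count}
|DA|=\sum_{a\in A}\ \sum_{x\in D}\frac1{m_D(xa)}.
\end{equation}

\begin{lem}\label{local}
For each $a\in A$,
\[
\sum_{x\in SF}\frac1{m_{SF}(xa)}\ \le\ K\sum_{x\in F}\frac1{m_F(xa)}.
\]
\end{lem}

\begin{proof}
The set $T=\{t\in(SF)^{-1}SF: ta\in A\}$ is finite and contains $1$. Choose a linear order on $T$ uniformly at random. For $D=F$ and for $D=SF$, define
\[
D^*=\{x\in D: 1\text{ is the first element of }T\cap D^{-1}x\}.
\]
Both choices of $D$ are contained in $SF$. So for $x\in D$,
\[
T\cap D^{-1}x=\{y^{-1}x: y\in D,\ y^{-1}xa\in A\}.
\]
This set contains $1$ and has $m_D(xa)$ elements, each equally likely to come first. Therefore
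\begin{equation}\label{expect}
\mathbb E\,|D^*|=\sum_{x\in D}\frac1{m_D(xa)}.
\end{equation}

Now fix the order, and let $x\in F\setminus F^*$ and $s\in S$. There is a $y\in F$ such that $t=y^{-1}x$ lies in $T$ and precedes $1$. Since $t=(sy)^{-1}(sx)$, the same $t$ lies in $T\cap(SF)^{-1}sx$. Hence $sx\notin(SF)^*$.

So $(SF)^*$ and $S(F\setminus F^*)$ are disjoint subsets of $SF$. By minimality,
\[
|(SF)^*|\le|SF|-|S(F\setminus F^*)|\le K|F|-K|F\setminus F^*|=K|F^*|.
\]
Take expectations and use \eqref{expect}.
\end{proof}

\begin{thm}\label{stable}
Let $F$ be an $S$-minimal subset of a group $G$, and let $K=|SF|/|F|$. Then
\[
|SFA|\le K|FA|
\]
for every finite subset $A$ of every $G$-set.
\end{thm}

\begin{proof}
Sum lemma \ref{local} over $a\in A$, and apply \eqref{count} to both sides.
\end{proof}

\section{Finding F{\o}lner sets}

For finite non-empty sets of words $S$ and $F$, with the empty word in $S$, and for rational $K$, define a test $\tau(S,F,K)$ as follows. Its words are the concatenations $sx$ with $s\in S$ and $x\in F$; these include the words of $F$. A relation is acceptable if its number of classes is at most $K$ times the number of its classes that meet $F$.

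A group passes this test exactly when $F$ is $(S,K)$-F{\o}lner in it. Every orbit is a coset space, so the test is stable for $G$ exactly when $|SF\omega|\le K|F\omega|$ for every point $\omega$ of every $G$-set.

\begin{thm}\label{main}
There is a partial algorithm that takes a recursive presentation of a group $G$, a finite set of words $S$ containing the empty word, and a rational $K$. It halts if and only if $G$ has an $(S,K)$-F{\o}lner set. It then outputs a finite non-empty set of words $F$ such that $|SF\omega|\le K|F\omega|$ for every point $\omega$ of every $G$-set.
\end{thm}

\begin{proof}
Run the algorithm of lemma \ref{search} on the tests $\tau(S,F,K)$, dovetailing over all finite non-empty sets of words $F$. Output the first $F$ for which it halts.

Any output has the stated property. Taking $\omega=1$ in the regular action shows that it is $(S,K)$-F{\o}lner in $G$.

Conversely, suppose $G$ has an $(S,K)$-F{\o}lner set. By lemma \ref{minimal} it has an $S$-minimal one; let $F$ be a set of words representing it. Theorem \ref{stable}, with $A=\{\omega\}$, shows that $\tau(S,F,K)$ is stable. So the search halts.
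\end{proof}

This answers the motivating question.

\begin{cor}\label{answer}
Every recursively presented amenable group has computable F{\o}lner sets, uniformly in the presentation. The sets produced are $n$-F{\o}lner in every quotient of the group.
\end{cor}

\begin{proof}
Apply theorem \ref{main} with $S$ consisting of the generators and the empty word, and with $K=1+1/n$. The algorithm halts by theorem \ref{folner}. Each quotient is a $G$-set, and we take $\omega$ to be its identity.
\end{proof}

Allowing $A$ to have more than one point gives sequences with the regularity usually wanted in ergodic theory.

\begin{thm}\label{sequence}
From a recursive presentation of an amenable group $G$ one can compute finite sets of words $D_1\subseteq D_2\subseteq\cdots$ with the following properties. Each $D_n$ is closed under inversion and contains all words of length at most $n$. In every quotient of $G$, the images satisfy
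\[
|D_{n-1}D_n|\le(1+1/n)\,|D_n|\qquad(n\ge2).
\]
\end{thm}

\begin{proof}
Let $D_0$ consist of the empty word. Given $D_{n-1}$, let $S$ be its union with the set of all words of length at most $n$. Use lemma \ref{search} to search for a finite set $D\supseteq S$, closed under inversion, for which $\tau(S,D,1+1/n)$ is stable. The first set found is $D_n$.

To see that the search halts, take an $S$-minimal $(S,1+1/n)$-F{\o}lner set containing $1$. Represent it by a set of words $F$ containing the empty word, and put $D=FSF^{-1}$. This set contains $S$ and is closed under inversion. For a point $\omega$ of a $G$-set, theorem \ref{stable} with $A=SF^{-1}\omega$ gives $|SD\omega|\le(1+1/n)|D\omega|$, as required.
\end{proof}

\section{Finding small F{\o}lner sets}

If the word problem is solvable, we can find a F{\o}lner set of least possible size. We now show that nothing like this can be done uniformly from recursive presentations. Let $\mathbb Z^d$ have its standard generators.

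\begin{lem}\label{path}
Let $F\subseteq\mathbb Z^d$ be $2$-F{\o}lner. Then one can compute from $F$ an epimorphism $\mathbb Z^d\to\mathbb Z$ that sends each generator to $0$ or $\pm1$, and under which the image of $F$ has more than $d/4$ elements.
\end{lem}

\begin{proof}
The subgraph of the Cayley graph spanned by $F$ has at least $|F|/2$ edges in each of the $d$ directions, so at least $d|F|/2$ edges in all. Repeatedly delete vertices of degree less than $d/2$. Each deletion removes fewer than $d/2$ edges, so a non-empty subgraph of minimum degree at least $d/2$ remains.

Each vertex of this subgraph meets edges in at least $d/4$ directions. We can therefore build a path of length $k=\lceil d/4\rceil$ in it, one step at a time, using no direction twice. Send the generators used by the path to $\pm1$, with signs chosen so that every step maps to $+1$. Send the other generators to $0$. The vertices of the path then have $k+1$ distinct images.
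\end{proof}

\begin{thm}\label{small}
Let $\Phi:\mathbb N\to\mathbb N$ be any function. No algorithm takes a recursive presentation of a finitely generated abelian group and outputs words whose image is a $2$-F{\o}lner set of size at most $\Phi(m)$, where $m$ is the least size of such a set.
\end{thm}

\begin{proof}
Suppose there is such an algorithm. Fix $d>4\Phi(2)$, and let $\langle X\mid R\rangle$ be the standard presentation of $\mathbb Z^d$. Let $g(n)$ be the output of the algorithm on $\langle X\mid R_n\rangle$.

For a finite set of words $F$, put $\sigma(F)=\emptyset$ if $F$ is not $2$-F{\o}lner in $\mathbb Z^d$. Otherwise let $\sigma(F)$ be a finite set of words generating the kernel of the map from lemma \ref{path}. This function is recursive. Take $n$ from lemma \ref{fixed}. The group $\langle X\mid R_n\rangle$ is abelian in both cases of that lemma, so $F=g(n)$ is defined.

If $F$ is not $2$-F{\o}lner in $\mathbb Z^d$, then the group is $\mathbb Z^d$ and the output is wrong. Otherwise the group is $\mathbb Z$, with generators mapping to $0$ or $\pm1$. There $\{0,1\}$ is $2$-F{\o}lner and no single point is, so $m=2$. But the image of $F$ has more than $d/4>\Phi(2)$ elements, and the output is again wrong.
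\end{proof}

\section{Applications}\label{apps}

Our first application answers Cavaleri's question on solvable groups.

\begin{cor}\label{solvable}
Every finitely generated solvable group has computable F{\o}lner sets. One algorithm serves for all groups with a given number of generators and a given bound on the derived length.
\end{cor}

\begin{proof}
The free solvable group of rank $d$ and derived length $\ell$ is amenable. It is recursively presented, by all instances of its defining law. Every $d$-generator group of derived length at most $\ell$ is a quotient of it. Apply corollary \ref{answer}.
\end{proof}

A F{\o}lner sequence $(D_n)$ is \emph{tempered} if $\bigl|\bigcup_{k<n}D_k^{-1}D_n\bigr|\le C|D_n|$ for some constant $C$ and all $n$. Lindenstrauss \cite{Lin} proved that, for a probability measure preserving action, the averages of an integrable function over such a sequence converge almost everywhere.

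\begin{cor}
Every quotient of a recursively presented amenable group has an increasing, exhausting, symmetric and tempered F{\o}lner sequence that is the image of a recursive sequence of finite sets of words. In particular, the pointwise ergodic theorem holds along a computable sequence.
\end{cor}

\begin{proof}
Take the sets of theorem \ref{sequence}. They form a F{\o}lner sequence because $D_{n-1}$ contains the generators and the empty word. They are tempered because $\bigcup_{k<n}D_k^{-1}D_n=D_{n-1}D_n$.
\end{proof}

We end with the two remaining questions of \cite{Cav1}. Here the groups are finitely generated but otherwise arbitrary.

\begin{ques}\label{q1}
Does every quotient of a group with computable F{\o}lner sets have computable F{\o}lner sets?
\end{ques}

\begin{ques}\label{q2}
Does every group with subrecursive F{\o}lner function have computable F{\o}lner sets?
\end{ques}

\begin{thm}\label{factor}
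A finitely generated group $Q$ has subrecursive F{\o}lner function if and only if $Q\times P$ has computable F{\o}lner sets for some $2$-generator solvable group $P$. Hence questions \ref{q1} and \ref{q2} have the same answer.
\end{thm}

\begin{proof}
A group with computable F{\o}lner sets has subrecursive F{\o}lner function. By lemma \ref{minimal} and theorem \ref{stable}, so does each of its quotients. This gives one direction, and shows that a positive answer to question \ref{q2} implies one to question \ref{q1}. The reverse implication will follow from the other direction, since $Q$ is a quotient of $Q\times P$.

Let $S$ be a finite symmetric generating set of $Q$ containing $1$. Suppose there are $(S,1+1/n)$-F{\o}lner sets of size at most $f(n)$, with $f$ recursive. Split such a set into the components of the graph that joins $x$ and $y$ when $Sx\cap Sy\ne\emptyset$. The products of $S$ with different components are disjoint, so some component is again $(S,1+1/n)$-F{\o}lner. A right translate of it lies in the ball of radius $2f(n)$. So if $X_{n,1},\dots,X_{n,r_n}$ lists the non-empty sets of words of length at most $2f(n)$, then some $X_{n,i(n)}$ is $(S,1+1/n)$-F{\o}lner in $Q$. The function $i(n)$ need not be recursive.

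We record $i(n)$ in a central quotient of a group of the kind introduced by Hall \cite{Hall}. Take vector spaces over $\mathbb F_2$ with bases $(a_j)_{j\in\mathbb Z}$ and $(z_j)_{j\ge1}$. Form the central extension of the first by the second whose cocycle is bilinear and sends $(a_j,a_k)$ to $z_{j-k}$ if $j>k$, and to $0$ otherwise. The shift $t:a_j\mapsto a_{j+1}$ preserves this cocycle. Let $P_0$ be the resulting semidirect product with $\langle t\rangle$. It is solvable and generated by $a_0$ and $t$. The elements $z_j=[a_0,a_j]$ are independent central involutions, given by computable words.

Put $S'=\{1,a_0,t,t^{-1}\}$. By theorem \ref{main} and corollary \ref{solvable}, we can compute sets of words $T_n$ that are $(S',1+1/n)$-F{\o}lner in every quotient of $P_0$. Next compute pairwise disjoint finite sets of the $z_j$, spanning subgroups $B_{n,i}$ with
\[
|B_{n,i}|\ \ge\ n\,|S|\,|S'|\,|T_n|\sum_{k=1}^{r_n}|X_{n,k}|\qquad(n\ge1,\ 1\le i\le r_n),
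\]
where the sizes on the right count words. Let $P$ be the quotient of $P_0$ by all the $B_{n,i}$ with $i\ne i(n)$. Each $B_{n,i(n)}$ embeds in $P$. The sets
\[
F_n=\bigcup_{i=1}^{r_n}X_{n,i}\times T_nB_{n,i}
\]
can be written down as sets of words without knowing $i(n)$.

Put $B=B_{n,i(n)}$, and let $Y$ be the image of the $i(n)$th term in $Q\times P$. The image of $T_nB$ in $P$ is the full preimage of the image of $T_n$ in $P/B$, so it is $(S',1+1/n)$-F{\o}lner. Hence
\[
|(S\times S')Y|\le(1+1/n)^2|Y|\qquad\text{and}\qquad|Y|\ge|B|.
\]
In every other term the factor $B_{n,i}$ is trivial in $P$. So these terms, multiplied by $S\times S'$, contribute at most $|B|/n\le|Y|/n$ elements in total. Thus $F_n$ is $(S\times S',1+4/n)$-F{\o}lner in $Q\times P$, and $Q\times P$ has computable F{\o}lner sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

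\bibitem{Cav1} M. Cavaleri, \emph{Computability of F{\o}lner sets}, Internat. J. Algebra Comput. 27 (2017), 819--830.

\bibitem{Cav2} M. Cavaleri, \emph{F{\o}lner functions and the generic Word Problem for finitely generated amenable groups}, J. Algebra 511 (2018), 388--404; arXiv:1703.04133.

\bibitem{Chi} M. Chiodo, \emph{Finding non-trivial elements and splittings in groups}, J. Algebra 331 (2011), 271--284.

\bibitem{DI} K. Duda and A. Ivanov, \emph{On decidability of amenability in computable groups}, Arch. Math. Logic 61 (2022), 891--902.

\bibitem{Ers} A. Erschler, \emph{On isoperimetric profiles of finitely generated groups}, Geom. Dedicata 100 (2003), 157--171.

\bibitem{Fol} E. F{\o}lner, \emph{On groups with full Banach mean value}, Math. Scand. 3 (1955), 243--254.

\bibitem{Hall} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

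\bibitem{Kh} O. Kharlampovich, \emph{A finitely presented solvable group with unsolvable word problem}, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 852--873.

\bibitem{Lin} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. 146 (2001), 259--295.

\bibitem{Pet} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

\bibitem{Rog} H. Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}, MIT Press, 1987.

\end{thebibliography}

\end{document}
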